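\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Inter}{\textnormal{\textsc{Inter}}}
\newcommand{\Split}{\textnormal{\textsc{SplitItem}}}
\newcommand{\NP}{\textnormal{\textsf{NP}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}

\title{A Counting Criterion for Asymmetric Number Partitioning\\ with Split Items and Interval Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $n$-way number partitioning, $m$ items are distributed among $n$ bins so as to balance the bin sums. The problem is \NP-hard, but Bismuth, Segal-Halevi and Shapira proved that two relaxations of it are solvable in polynomial time for every fixed $n\ge3$, even when the bins are asymmetric. In one, $n-2$ items may be split. In the other, the bins share extra room equal to $n-2$ times the largest item. Their proof combines three approximation schemes with a structural analysis of almost-full bins.

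We give a short elementary proof that uses no approximation. It shows that the required partition exists unless the pigeonhole principle forbids it. The algorithm therefore only sorts and counts. It takes $O(m\log m+nm)$ arithmetic operations, so it is polynomial even when $n$ is part of the input. The same argument gives explicit optimal solutions to the min-max and max-min problems with $n-2$ split items.
\end{abstract}

\section{Introduction}

Number partitioning models both the division of property among agents and the assignment of jobs to machines. An instance consists of a list $\X=(x_1,\dots,x_m)$ of non-negative integers, the item sizes, and a list $\R=(r_1,\dots,r_n)$ of positive integers, the bin ratios. A ratio may stand for an agent's entitlement or a machine's speed. In a partition of the items among the bins, the \emph{relative sum} $b_i$ of bin $i$ is its sum divided by $r_i$. We write
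\[
A:=\sum_i r_i,\qquad S:=\frac1A\sum_j x_j,\qquad M:=\frac1A\max_j x_j .
\]
Since $S$ is a weighted average of the $b_i$, every partition has $\min_i b_i\le S\le\max_i b_i$. A partition is \emph{perfect} if all the $b_i$ equal $S$.

It is \NP-hard to decide whether a perfect partition exists, already for two identical bins \cite{GJ}. We consider two relaxations studied by Bismuth, Segal-Halevi and Shapira \cite{BSS}. The first replaces the target $S$ by an interval, whose length is set by a rational parameter $u\ge0$.
\begin{quote}
$\Inter[n,u](\X,\R)$: \quad \emph{Is there a partition of $\X$, with no item split, in which $\max_i b_i$ lies in $[S,\,S+uM]$?}
\end{quote}
The second lets the solver choose up to $s$ items and \emph{split} them among the bins in arbitrary fractions.
\begin{quote}
$\Split[n,s](\X,\R)$: \quad \emph{Among the partitions of $\X$ with at most $s$ split items, decide whether one is perfect (decision version), minimize $\max_i b_i$ (min-max version), or maximize $\min_i b_i$ (max-min version).}
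\end{quote}

For example, let three heirs with equal rights divide five houses, one of which may be jointly owned. If the values are $(6,5,5,4,4)$, then $(5+3,\ 5+3,\ 4+4)$ is a perfect partition. If the values are $(5,5,5,5,4)$, there is none: four houses must stay whole, and no share of value $8$ can contain two of them. We will see that, with $n-2$ split items, \emph{every} negative instance has an explanation of this kind.

\paragraph*{Contribution}
With $n-1$ split items, a perfect partition always exists. One lays the items end to end and cuts the resulting segment into parts of lengths $r_1S,\dots,r_nS$; this is called \emph{cut-the-line}. The main theorem of \cite{BSS} (Theorem~2 there) concerns the next case, in which a solution need not exist. It states that $\Inter[n,u]$ is solvable in polynomial time for every fixed $n\ge3$ and $u\ge n-2$. Their algorithms for $\Split[n,s]$ with $s\ge n-2$ are derived from it.

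We give a new proof of this theorem, with a better running time (Theorem~\ref{thm:main}). The whole argument is contained in Lemmas~\ref{lem:swap} and~\ref{lem:count}, and it relies on no outside result. We then derive the results for split items (Theorem~\ref{thm:split}). For the max-min objective, this also repairs a step in \cite{BSS} that fails for unequal ratios (Remark~\ref{rem:maxmin}). The matching hardness results are due to \cite{BSS}; we include short proofs so that both sides of the threshold are covered. Table~\ref{tab:results} summarizes the statements. We do not revisit the separate results of \cite{BSS} on two bins, on bounding the number of cuts, or on strong \NP-hardness.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Problem} & \textbf{Bound} & \textbf{In \cite{BSS}} & \textbf{In this paper}\\ \hline\hline
\Inter & $u\ge n-2$ & $\mathrm{poly}(m,\log\sum_j x_j)$, fixed $n$ & $O(m\log m+nm)$ [Thm.~\ref{thm:main}]\\ \cline{2-4}
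 & $u<n-2$ & \NP-complete & same [Thm.~\ref{thm:hard}]\\ \hline\hline
\Split & $s\ge n-2$ & $\mathrm{poly}(m,\log\sum_j x_j)$, fixed $n$ & $O(m\log m+nm)$ [Thm.~\ref{thm:split}]\\ \cline{2-4}
 & $s<n-2$ & \NP-complete (decision) & same [Cor.~\ref{cor:hard}]\\ \hline
\end{tabular}
\caption{Complexity for $n\ge3$ bins. Our bounds count arithmetic operations and comparisons, on numbers whose length is polynomial in the input length. The hidden constants do not depend on $n$, $u$ or $s$.}
\label{tab:results}
\end{table}

\paragraph*{Techniques}
Insert the items from largest to smallest, and suppose that the next item fits nowhere. The total free space is large, and no single bin has much of it, so \emph{every} bin has some. In fact, every bin has enough to absorb the exchange of any two packed items. Thus, for as long as we are stuck, we may permute the packed items freely, and only the number of items in each bin matters.

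\section{Related Work}

\textbf{Earlier proofs:}
For identical bins, the theorem is due to Bismuth, Makarov, Segal-Halevi and Shapira \cite{BMSS}. It was extended to asymmetric bins in \cite{BSS}. We know of no other proof for general $n$. According to the acknowledgements of \cite{BSS}, the case of three identical bins and one split item was first settled by Mikhail Rudoy, by case analysis; we know that solution only through this report.

The proof in \cite{BSS} first runs a fully polynomial-time approximation scheme (FPTAS), built by Woeginger's method \cite{Woe}, in which one capacity is enforced exactly. If this fails, every solution has at least two almost-full bins. A five-part structural lemma then shows that, if there is a solution, the items are either tiny or nearly maximal, and it identifies the items that two almost-full bins share. A second FPTAS packs the other bins. A third one, with cardinality constraints and complemented item sizes, packs the two almost-full bins. The running time is exponential in $n$.

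That structural lemma is the closest precursor of our argument: it too exchanges items, and it too ends by counting the large items in a bin. It works with a solution to the whole instance. We work with a partial solution that cannot be extended. This removes the need for an accuracy parameter, for classes of items or bins, and for approximation schemes.

\medskip\noindent
\textbf{Scheduling:}
Several of our ingredients are classical. Treating the items in decreasing order, and averaging over the bins at a critical item, goes back to Graham \cite{Gra}. Cut-the-line is McNaughton's rule \cite{McN}. Counting how many long jobs a machine must receive is a standard source of lower bounds on the makespan; see, e.g., \cite{DM}. Our point is that for $u\ge n-2$ such counting is exact. Buchem, Rohwedder, Vredeveld and Wiese \cite{BRVW} exchange jobs of similar sizes, keeping the number of jobs on each machine fixed, to obtain additive approximation schemes.

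\medskip\noindent
\textbf{Fair division:}
Bounds on the number of shared items have also been studied for agents with different valuations, by Sandomirskiy and Segal-Halevi \cite{SS} and by Bismuth, Bliznets and Segal-Halevi \cite{BBS}. In our setting the agents agree on the values and differ only in their entitlements.

\section{Partition with Interval Target}\label{sec:interval}

From now on the items are numbered so that $x_1\ge\dots\ge x_m$. Given capacities $c_1,\dots,c_n\ge0$, a \emph{packing} of a set of items places each of them, whole, in some bin, so that the sum of each bin $i$ is at most $c_i$. The \emph{free space} of a bin is its capacity minus its sum.

The inequality $\max_i b_i\ge S$ always holds, so $\Inter[n,u]$ asks whether all the items can be packed with capacities $c_i:=r_i(S+uM)$. These capacities add up to $\sum_jx_j+ux_1$. Hence, in the range of the main theorem,
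\begin{equation}\label{eq:slack}
n\ge3\qquad\text{and}\qquad \sum_{i=1}^n c_i\ \ge\ \sum_{j=1}^m x_j+(n-2)\,x_1 .
\end{equation}
We use nothing else about the capacities.

\subsection{Structure of packings that cannot be extended}

\begin{definition}
Let $1\le t\le m$. A packing of items $1,\dots,t-1$ is \emph{blocked} if the free space of every bin is smaller than $x_t$.
\end{definition}

\begin{lemma}\label{lem:swap}
Assume \eqref{eq:slack}. In a blocked packing of items $1,\dots,t-1$, the free space of every bin exceeds
\[
(x_1-x_t)+\sum_{j>t}x_j .
\]
Consequently, exchanging any two packed items yields a packing again.
\end{lemma}

\begin{proof}
By \eqref{eq:slack}, the total free space is at least $(n-2)x_1+x_t+\sum_{j>t}x_j$. Any $n-1$ bins account for less than $(n-1)x_t$ of it. So the remaining bin has more than $(n-2)(x_1-x_t)+\sum_{j>t}x_j$, and $n-2\ge1$. All packed items have sizes between $x_t$ and $x_1$, so an exchange raises a bin sum by at most $x_1-x_t$.
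\end{proof}

Let $k_i(t)$ be the largest number of items among $1,\dots,t$ that fit together in bin $i$. It is best to take the smallest ones, so
\[
k_i(t)=\max\{\,k\in\{0,\dots,t\}\ :\ x_{t-k+1}+\dots+x_t\le c_i\,\}.
\]

\begin{lemma}[Counting criterion]\label{lem:count}
Assume \eqref{eq:slack}. All the items can be packed if and only if
\begin{equation}\label{eq:count}
k_1(t)+\dots+k_n(t)\ \ge\ t\qquad\text{for every } t\in\{1,\dots,m\}.
\end{equation}
\end{lemma}

\begin{proof}
In a packing, bin $i$ holds at most $k_i(t)$ of the items $1,\dots,t$. So \eqref{eq:count} is necessary.

Now suppose that the items cannot all be packed, and let $t$ be the least index such that items $1,\dots,t$ cannot be packed. Fix a packing $P$ of items $1,\dots,t-1$, and let $m_i$ be the number of items it puts in bin $i$. By the choice of $t$, every packing of these items is blocked. So, by Lemma~\ref{lem:swap}, every sequence of exchanges turns $P$ into a blocked packing.

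Take any bin $i$. Starting from $P$, exchange items until this bin holds the $m_i$ smallest packed items, namely $t-m_i,\dots,t-1$. The result is blocked, so $x_{t-m_i}+\dots+x_{t-1}+x_t>c_i$. This means that $k_i(t)\le m_i$. As $i$ was arbitrary, $\sum_i k_i(t)\le\sum_i m_i=t-1$, and \eqref{eq:count} fails.
\end{proof}

\subsection{An algorithm for $n\ge3$ and $u\ge n-2$}

The algorithm checks the criterion.

\begin{algorithm}[ht]
\caption{\quad $\Inter[n,u](\X,\R)$}\label{alg:inter}
\begin{algorithmic}[1]
\State Sort the items in non-increasing order, and set $c_i\gets r_i(S+uM)$ for every bin $i$.
\State Compute $k_i(t)$ for every bin $i$ and every $t\in\{1,\dots,m\}$.
\State If $\sum_i k_i(t)\ge t$ for every $t$, return ``yes''. Otherwise, return ``no''.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every integer $n\ge3$ and rational $u\ge n-2$, Algorithm~\ref{alg:inter} decides $\Inter[n,u](\X,\R)$ in $O(m\log m+nm)$ operations. Both $n$ and $u$ may be part of the input.
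\end{theorem}

\begin{proof}
The capacities satisfy \eqref{eq:slack}, so the answer is correct by Lemma~\ref{lem:count}. Sorting takes $O(m\log m)$ operations. For a given bin $i$, the left end $t-k_i(t)+1$ of the sum defining $k_i(t)$ never decreases as $t$ grows. Hence one scan with two pointers computes $k_i(1),\dots,k_i(m)$ in $O(m)$ operations.
\end{proof}

This completes the proof of the main theorem. The same exchanges also construct the partition.

\begin{corollary}\label{cor:find}
If \eqref{eq:slack} and \eqref{eq:count} hold, a packing of all the items can be found in $O(m\log m+nm)$ operations.
\end{corollary}

\begin{proof}
Insert items $1,2,\dots,m$ in this order, each into any bin with room for it. Suppose that the packing is blocked when item $t$ arrives, and that bin $i$ then holds $m_i$ items. Since $\sum_i m_i=t-1$, some bin $i$ has $k_i(t)>m_i$. Bring the items $t-m_i,\dots,t-1$ into this bin, one exchange at a time, and stop as soon as the packing is not blocked. Each exchange is legal by Lemma~\ref{lem:swap}. We stop at the latest when bin $i$ holds exactly these items, because item $t$ then fits there.

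Such a round of exchanges takes $O(m+n)$ operations, since each exchange affects only two bins. If item $t$ needs a round, Lemma~\ref{lem:swap} gives $x_t>(x_1-x_t)+\sum_{j>t}x_j$. Thus $x_t>x_1/2$ and $\sum_{j>t}x_j<x_1$. At most one later item can therefore exceed $x_1/2$, and there are at most two rounds in all.
\end{proof}

To illustrate, take $\X=(5,5,4,4)$, $\R=(13,7,3)$ and $u=1$, so that the capacities are $13,7,3$. The packing $(5,5),(4),()$ is blocked, with free space $3$ in each bin. The first bin holds two items, while $k_1(4)=3$. One exchange gives $(5,4),(5),()$, and the last item now fits in the first bin.

\subsection{Hardness for $n\ge3$ and $u<n-2$}

The bound on $u$ cannot be lowered unless $\textsf{P}=\NP$. The reduction below is that of \cite[Theorem~3]{BSS}, adapted to start from the ordinary \textsc{Partition} problem.

\begin{theorem}[\cite{BSS}]\label{thm:hard}
For every fixed $n\ge3$ and rational $0\le u<n-2$, the problem $\Inter[n,u]$ is \NP-complete, even when all ratios equal $1$.
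\end{theorem}

\begin{proof}
A packing is a certificate, so the problem is in \NP. In \textsc{Partition}, we are given positive integers $a_1,\dots,a_k$ with sum $2h$ and asked whether some of them sum to $h$. This is \NP-complete \cite{GJ}, and we may assume that every $a_j\le h$. For $u=0$, it suffices to add $n-2$ items of size $h$, each of which fills a bin.

For $u>0$, define $W>h$ by $uW=(n-2)(W-h)$. After scaling the $a_j$ by a constant, $W$ is an integer. Create $n(k-1)+2$ items: $k$ of them have sizes $W-a_1,\dots,W-a_k$, and the others have size $W$. Every bin has capacity
\[
S+uM=\frac{(n(k-1)+2)W-2h+uW}{n}=kW-h .
\]
Given a solution to \textsc{Partition}, put the items of its two sides in two bins, and pad each of these bins to $k$ items with items of size $W$. The other bins get $k-1$ items each. This is a packing.

Conversely, consider a packing. Any $k+1$ items have total size at least $(k+1)W-2h>kW-h$. So no bin holds more than $k$ items, and hence at least two bins hold exactly $k$. In each of these two bins the corresponding $a_j$ sum to at least $h$, and therefore to exactly $h$.
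\end{proof}

\section{Partition with Split Items}

If $m\le s$, then every item may be split and cut-the-line gives a perfect partition. So assume $m>s$, and let $\Y:=(x_{s+1},\dots,x_m)$ be the list without its $s$ largest items. The next lemma restates the observation of \cite[Lemma~3]{BSS} that it suffices to split the largest items.

\begin{lemma}\label{lem:largest}
Let $c_1,\dots,c_n\ge0$ satisfy $\sum_ic_i\ge\sum_jx_j$. There is a partition of $\X$ that respects these capacities and has at most $s$ split items if and only if $\Y$ can be packed.
\end{lemma}

\begin{proof}
Given a packing of $\Y$, split the $s$ largest items over the free space. Conversely, given such a partition, delete exactly $s$ items, including all the split ones. The $j$-th largest remaining item has size at least $x_{s+j}$. Replacing it by item $s+j$, for each $j$, gives a packing of $\Y$.
\end{proof}

\begin{corollary}[\cite{BSS}]\label{cor:hard}
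For all fixed integers $n\ge3$ and $0\le s<n-2$, the decision version of $\Split[n,s]$ is \NP-complete, even when all ratios equal $1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:largest}, a packing of $\Y$ is a certificate. For hardness, take an instance of $\Inter[n,s]$ and add $s$ copies of its largest item. This raises $S$ to $S+sM$. By Lemma~\ref{lem:largest}, the new instance has a perfect partition with at most $s$ split items if and only if the original instance is positive. Now apply Theorem~\ref{thm:hard}.
\end{proof}

Now let $n\ge3$ and $s\ge n-2$. For any target $T\ge S$, the capacities $c_i:=r_iT$ exceed the total size of $\Y$ by at least $x_1+\dots+x_s\ge(n-2)x_{s+1}$. So \eqref{eq:slack} holds for $\Y$, and the counting criterion decides whether $\max_ib_i\le T$ is attainable. To optimize, we will need only the single target $T=S$.

\subsection{Structure of negative instances}

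When the criterion fails, it also tells us the least amount by which each bin can be overfilled. We state this in the notation of Section~\ref{sec:interval}, and later apply it to $\Y$.

\begin{lemma}\label{lem:overflow}
Assume \eqref{eq:slack}, and suppose that \eqref{eq:count} fails for the first time at index $t$. For each bin $i$, the set $Z_i:=\{t-k_i(t),\dots,t\}$ has the least total size among all sets of items whose total size exceeds $c_i$.
\end{lemma}

\begin{proof}
The inequality in \eqref{eq:count} holds for every prefix of the list that can be packed. By the proof of Lemma~\ref{lem:count}, it fails for the first prefix that cannot. So $t$ is the index used in that proof; let $P$ and $m_i$ be as there. We showed that $k_i(t)\le m_i$, and $P$ itself shows that $k_i(t)\ge m_i$. Hence $Z_i$ consists of the $m_i+1$ smallest items among $1,\dots,t$, and its total size exceeds $c_i$.

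Starting from $P$, exchange items until bin $i$ holds the $m_i$ \emph{largest} items. The result is a blocked packing, so by Lemma~\ref{lem:swap} this bin still has room for all of $t+1,\dots,m$ together. Therefore, a set whose total size exceeds $c_i$ must contain at least $m_i+1$ of the items $1,\dots,t$. Its total size is then at least that of $Z_i$.
\end{proof}

\subsection{The min-max and max-min objectives}

Algorithm~\ref{alg:split} first looks for a perfect partition. If there is none, it overfills one bin as little as possible and balances the others.

\begin{algorithm}[ht]
\caption{\quad $\Split[n,s](\X,\R)$, min-max or max-min}\label{alg:split}
\begin{algorithmic}[1]
\State Test \eqref{eq:count} for the list $\Y$ and the capacities $c_i:=r_iS$.
\State If it holds, pack $\Y$ by Corollary~\ref{cor:find}, fill the free space with the $s$ largest items, and return this partition.
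\State Otherwise, let $Z_1,\dots,Z_n$ be the subsets of $\Y$ given by Lemma~\ref{lem:overflow}, with total sizes $z_1,\dots,z_n$.
\State For min-max, choose $i$ minimizing $z_i/r_i$. For max-min, choose $i$ maximizing $(AS-z_i)/(A-r_i)$.
\State\label{step:cut} Put $Z_i$ in bin $i$. Divide the rest of $\X$ among the other bins in proportion to their ratios, by cut-the-line, and return this partition.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:split}
For all integers $n\ge3$ and $s\ge n-2$, Algorithm~\ref{alg:split} solves the min-max and max-min versions of $\Split[n,s](\X,\R)$, and hence also the decision version, in $O(m\log m+nm)$ operations. If no perfect partition with at most $s$ split items exists, the two optimal values are, respectively,
\[
\min_i\frac{z_i}{r_i}\qquad\text{and}\qquad\max_i\frac{AS-z_i}{A-r_i}.
\]
\end{theorem}

\begin{proof}
If the test succeeds, the returned partition is perfect, so it is optimal for both objectives.

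Suppose that the test fails. Consider any partition with at most $s$ split items, with relative sums $b_1,\dots,b_n$. By Lemma~\ref{lem:largest}, $\Y$ has a packing with capacities $r_1b_1,\dots,r_nb_n$. It has none with capacities $r_1S,\dots,r_nS$, so in this packing some bin $i$ has sum greater than $r_iS$. By Lemma~\ref{lem:overflow}, that sum is at least $z_i$. Thus $r_ib_i\ge z_i$, and the other bins of the partition hold at most $AS-z_i$ in total. For this $i$,
\[
\max_\ell b_\ell\ \ge\ \frac{z_i}{r_i}\qquad\text{and}\qquad\min_\ell b_\ell\ \le\ \frac{AS-z_i}{A-r_i}.
\]
On the other hand, for every $i$, the partition built in step~\ref{step:cut} attains both bounds, because $z_i/r_i>S>(AS-z_i)/(A-r_i)$. It applies cut-the-line to $n-1$ bins, so it splits at most $n-2\le s$ items. The best of these $n$ partitions is therefore optimal. The running time follows as in Theorem~\ref{thm:main} and Corollary~\ref{cor:find}.
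\end{proof}

\begin{remark}\label{rem:maxmin}
With equal ratios, the same choice of $i$ serves both objectives. With unequal ratios it may not. Take $\X=(1,1,1,1)$, $\R=(1,1,4)$ and $s=1$, so that $S=2/3$ and $(z_1,z_2,z_3)=(1,1,3)$. The relative sums $(\frac12,\frac12,\frac34)$ are optimal for min-max, whereas $(1,\frac35,\frac35)$ are optimal for max-min. Algorithm~3 of \cite{BSS} treats max-min by keeping the bin with the largest relative sum in a min-max solution and balancing the others. From the solution above it obtains $\frac12$ rather than $\frac35$. Theorem~\ref{thm:split} shows that the polynomial-time solvability asserted there does hold.
\end{remark}

\section{Conclusion and Future Directions}

When $n\ge3$ bins have spare capacity of at least $n-2$ times the largest item, counting is the only obstacle to packing. This fact gives the polynomial-time algorithms for interval targets and for split items, with arbitrary ratios and any number of bins.

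Two questions seem natural. First, with $n$ part of the input and $s=n-d$ for a fixed $d\ge3$, the problem \Split{} is \NP-hard by Corollary~\ref{cor:hard}. Does it have a pseudo-polynomial algorithm? Second, Lemma~\ref{lem:swap} uses the fact that an item has the same size in every bin. It would be interesting to find a counting criterion for some class of non-identical valuations, such as the equal-sum generalized binary valuations of \cite{BBS}.

\end{document}
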